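\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\DD}{D}
\DeclareMathOperator{\RR}{R}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}

\title{A Short Proof of the Dichotomy for Enumerating Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $S\subseteq\N$, let $\DD(S)$ be the least length of a program enumerating
$S$, and let $\RR(S)$ be the a priori probability of enumerating $S$.
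Shekhovtsov, Vereshchagin and Zakharov proved that if $\RR(S)\ge2^{-k}$ and
$\DD(S)>l$, then some finite $F\subseteq S$ has $\DD(F)>l$ and
$\RR(F\mid k,l)\ge2^{-k-O(1)}$. This dichotomy carries bounds for finite sets
over to all sets, and lowers the constant in Solovay's inequality from $3$ to~$2$.

We give a one-page proof of the dichotomy. The set $F$ is defined explicitly: it
is $S$ cut off at the moment when a certain bounded counter stops growing. The
proof also yields slightly more, since $F$ is an initial segment of $S$ and our
machine enumerates it with probability at least $\RR(S)-2^{-k-1}$.
\end{abstract}

\section{Introduction}

\subsection{Enumerating complexity}

A machine that runs forever and prints natural numbers describes a set, possibly
an infinite one. The difficulty of describing a set $S$ in this way can be
measured by the length $\DD(S)$ of its shortest program, or by $-\log\RR(S)$,
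where $\RR(S)$ is the probability that an optimal randomized machine enumerates
exactly $S$. (Section~\ref{sec:prelim} has the definitions.) Since a program can
be guessed, $-\log\RR(S)$ exceeds $\DD(S)$ by at most a logarithmic term.

Bounds in the other direction say how much randomness can save. De Leeuw, Moore,
Shannon and Shapiro~\cite{dLMSS56} showed that $\DD(S)$ is finite whenever
$\RR(S)>0$. Solovay~\cite{Solovay77} showed that $\RR(S)\ge2^{-k}$ implies
$\DD(S)\le3k+O(\log k)$, and Vereshchagin~\cite{Ver07} obtained $2k+O(\log k)$
for finite sets. Shekhovtsov, Vereshchagin and Zakharov~\cite{SVZ} then extended
the latter bound to all sets by a general reduction to the finite case. That
reduction is the subject of this note.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{SVZ}.

\begin{theorem}[Main dichotomy, {\cite[Theorem~1]{SVZ}}]\label{th:main}
For some constant $d$ the following is true. Whenever $k,l\in\N$, $S\subseteq\N$
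and $\RR(S)\ge2^{-k}$, we have
\begin{enumerate}
\item[(i)] $\DD(S)\le l$, or
\item[(ii)] $\DD(F)>l$ and $\RR(F\mid k,l)\ge2^{-k}/d$ for some finite
  $F\subseteq S$.
\end{enumerate}
\end{theorem}

What we prove is the following more precise statement, in which
$[n]=\{0,1,\dots,n\}$.

\begin{theorem}[Initial segments]\label{th:segment}
There is a randomized machine $N$ such that for all $k,l\in\N$ and every
$S\subseteq\N$ with $\DD(S)>l$, some initial segment $F=S\cap[T]$ satisfies
\[
  \DD(F)>l\qquad\text{and}\qquad \RR_N(F\mid k,l)\ \ge\ \RR(S)-2^{-k-1}.
\]
\end{theorem}

The consequences drawn in~\cite{SVZ} use only the statement of
Theorem~\ref{th:main}, so the new proof serves for all of them. For completeness
we derive the principal one in Section~\ref{sec:transfer}.

\begin{corollary}[Transfer, cf.~\cite{SVZ}]\label{cor:transfer}
Let $\alpha\ge1$. If the implication
\[
  \RR(S)\ge2^{-k}\ \Longrightarrow\ \DD(S)\le\alpha k+O(\log k)\qquad(k\ge2)
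\]
holds for all finite sets $S$, then it holds for all sets $S$. In particular, it
holds for all sets with $\alpha=2$.
\end{corollary}

\subsection{Comparison with previous work}

Solovay's reduction to finite sets uses times $t_n$ by which the distribution of
the random set on $[n]$ is almost final (see the account
in~\cite[Section~1.3]{SVZ}). These times are supplied as advice, which adds about
$k$ bits to the program.

The proof in~\cite{SVZ} dispenses with such times. It runs a delayed copy of the
optimal randomized machine, and maintains a position and a state, free or frozen,
for every random tape. One operation gathers a large mass of free tapes at a
finite set and freezes them. Another releases them when a program of length at
most $l$ reaches that set. The analysis treats finite $S$ separately, and then
has one lemma for each of the three ways in which the state of a tape can behave
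in the limit.

From~\cite{SVZ} we take the plan of delaying the randomized machine while
watching all programs of length at most $l$. From Solovay we take the times of
approximate convergence. Approximating such a time from below by rounding a
monotone sequence is a standard device, familiar from Chaitin's number $\Omega$
and busy beaver functions~\cite{Chaitin75,BS}. Our index $n$ below is the usual
length of agreement from priority arguments~\cite{Soare}. The new step is to use
the convergence time as \emph{the place where the set is cut}. Then no advice is
needed, and the tapes do not have to be coordinated.

\subsection{The proof idea}

If $\DD(S)>l$, there is a least $m$ such that $S$ differs on $[m]$ from the output
of every program of length at most $l$. Any set that agrees with $S$ on $[m]$ then
also has complexity greater than $l$. One would like to simulate the randomized
machine, guess $m$ from the current outputs, and print only numbers up to the
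guess. On a tape that enumerates $S$, the guess is eventually right. But it may
first be too large, by an amount that depends on the tape, and printed numbers
cannot be erased. So the probability of $S$ may be spread over many finite sets.

We therefore cut further out, at a time $T\ge m$ by which all the short programs
and almost all the random tapes have settled on $[m]$. At stage $t$ the machine
guesses $T$, and its guess never exceeds $t$. On almost all the tapes that
enumerate $S$, the guess is right from stage $T$ on. Earlier guesses do no harm,
because they are smaller than $T$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. Machines need not halt, and the \emph{output} of a machine
is the set of all numbers it ever prints. The following definitions are those
of~\cite{SVZ}.

\begin{definition}[Deterministic complexity]
Fix an optimal deterministic machine $M$, and write $M(p)$ for its output on a
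binary string $p$ whose end is marked. Then $\DD(S)=\min\{|p|:M(p)=S\}$, with
$\min\varnothing=\infty$. Optimality means that no other machine lowers this
quantity by more than an additive constant.
\end{definition}

\begin{definition}[Randomized complexity]
A randomized machine $Q$ reads a uniformly random tape $w\in\{0,1\}^{\N}$ and has
output $Q(w)$. Let $\RR_Q(S)=\Pr_w[Q(w)=S]$. Fix an optimal machine $P$ and put
$\RR=\RR_P$. Optimality means that for each $Q$ there is $c_Q>0$ with
$\RR(S)\ge c_Q\RR_Q(S)$ for all $S$.

For machines that also receive a pair $(k,l)$ as input, $\RR_Q(S\mid k,l)$ and
the optimal $\RR(S\mid k,l)$ are defined in the same way. The constant $c_Q$ does
not depend on $k,l$.
\end{definition}

Let $M^t(p)$ and $P^t(w)$ be the sets printed during the first $t$ steps. They are
finite and increase to $M(p)$ and $P(w)$. The set $P^t(w)$ is computable from $t$
and the first $t$ bits of $w$.

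\section{Proof of the main dichotomy}\label{sec:proof}

Fix $k,l\in\N$. Throughout this section, $p$ ranges over the finitely many strings
of length at most~$l$.

\subsection{The counter}

For $n,t\in\N$ put
\[
  c_n(t)\ =\ \sum_{p}\bigl|M^t(p)\cap[n]\bigr|
  \ +\ \Bigl\lfloor\,2^{k+1}\,\E_w\bigl|P^t(w)\cap[n]\bigr|\,\Bigr\rfloor .
\]
The expectation is an average over the $2^t$ strings of length $t$, so $c_n(t)$ is
computable from $k,l,n,t$. As a function of $t$, each summand is integer-valued,
non-decreasing and bounded. Hence $c_n$ is eventually constant. Let $T_n$ be the
least $s\ge n$ at which $c_n(s)$ has its final value.

\begin{lemma}\label{lem:settle}
For every $n$:
\begin{enumerate}
\item[(a)] $M^t(p)\cap[n]=M(p)\cap[n]$ for all $p$ and all $t\ge T_n$;
\item[(b)] $\Pr_w\bigl[P^{T_n}(w)\cap[n]\ne P(w)\cap[n]\bigr]\le2^{-k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every summand of $c_n(t)$ is constant for $t\ge T_n$, which gives (a). For
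$t\ge T_n$, let $X_t$ be the number of elements of $[n]$ in
$P^t(w)\setminus P^{T_n}(w)$. Since the last summand is constant,
$\E X_t<2^{-k-1}$, and so $\Pr[X_t\ge1]<2^{-k-1}$. The events $\{X_t\ge1\}$
increase with $t$, and their union is the event in~(b).
\end{proof}

\subsection{The machine}

Given $k,l$ and the random tape $w$, the machine $N$ does the following at each
stage $t=0,1,2,\dots$
\begin{enumerate}
\item Find the least $n\le t$ such that $P^t(w)\cap[n]\ne M^t(p)\cap[n]$ for all
  $p$. If there is none, go to the next stage.
\item Find the least $s\ge n$ with $c_n(s)=c_n(t)$, and print the elements of
  $P^t(w)\cap[s]$.
\end{enumerate}
In the second step $s$ exists and $s\le t$, because $t$ itself is a candidate.

\subsection{The output of the machine}

\begin{proof}[Proof of Theorem~\ref{th:segment}]
Let $\DD(S)>l$. Then $S$ differs from each of the finitely many sets $M(p)$, so
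there is a least $m$ such that
\begin{equation}\label{eq:m}
  S\cap[m]\ \ne\ M(p)\cap[m]\qquad\text{for all }p.
\end{equation}
Put $T=T_m$ and $F=S\cap[T]$. Since $T\ge m$, the sets $F$ and $S$ agree on $[m]$.
By~\eqref{eq:m}, $F\ne M(p)$ for all $p$, that is, $\DD(F)>l$.

Consider the tapes $w$ with $P(w)=S$ and $P^T(w)\cap[m]=S\cap[m]$. By
Lemma~\ref{lem:settle}(b), they have measure at least $\RR(S)-2^{-k-1}$. We check
that $N$ enumerates $F$ on each of them.

At a stage $t<T$, everything printed lies in $P^t(w)\cap[t]\subseteq F$.

At a stage $t\ge T$, we have $P^t(w)\cap[m]=S\cap[m]$ by the choice of $w$, and
$M^t(p)\cap[m]=M(p)\cap[m]$ for all $p$ by Lemma~\ref{lem:settle}(a). Also
$m\le t$. By the minimality of $m$ in~\eqref{eq:m}, the first step finds $n=m$. As
$c_m(t)$ is the final value of $c_m$, the second step finds $s=T$. So the machine
prints $P^t(w)\cap[T]$, and the union of these sets over $t\ge T$ is
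$S\cap[T]=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\RR(S)\ge2^{-k}$ and (i) fails, the set $F$ of Theorem~\ref{th:segment} has
$\DD(F)>l$ and $\RR(F\mid k,l)\ge c_N\RR_N(F\mid k,l)\ge c_N2^{-k-1}$. Take
$d=2/c_N$.
\end{proof}

\section{Transfer from finite sets to all sets}\label{sec:transfer}

As in~\cite{SVZ}, the condition $(k,l)$ is removed by guessing it.

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
Let $Q$ read self-delimiting codes of two positive integers $k,l$ from its random
tape, and then run $N$ with these parameters on the rest of the tape. With codes
of length $2\lfloor\log k\rfloor+1$ and $2\lfloor\log l\rfloor+1$, the pair
$(k,l)$ is chosen with probability at least $(2kl)^{-2}$.

Let $\RR(S)\ge2^{-k}$ with $k\ge2$, and take any integer $l$ with
$1\le l<\DD(S)$. Theorem~\ref{th:segment} gives a finite $F$ with $\DD(F)>l$ and
$\RR(F)\ge c_Q(2kl)^{-2}2^{-k-1}$. The bound for finite sets now yields
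\[
  l\ <\ \DD(F)\ \le\ \alpha k+O(\log k+\log l).
\]
This forces $l=O(k)$, and therefore $l\le\alpha k+O(\log k)$. Since $l$ was an
arbitrary positive integer below $\DD(S)$, we get $\DD(S)\le\alpha k+O(\log k)$.

Finally, Vereshchagin~\cite{Ver07} proved that every finite $F$ with
$\RR(F)\ge2^{-k}$ has a self-delimiting enumerating program of length at most
$2k+O(\log k)$. Such a program is also a program in our sense, up to $O(1)$ extra
bits. So the hypothesis holds with $\alpha=2$.
\end{proof}

\section{Concluding remarks}

\subsection{Why no coordination is needed}

The difficulty in Theorem~\ref{th:main} is to make many random tapes stop at the
same finite set. In~\cite{SVZ} they are moved there together, and that set is
found by examining the limit behaviour of the process. Here the stopping point
$T_m$ is determined in advance by $S$, $k$ and $l$, and each tape finds it
separately. The machine never learns that it has found $T_m$, and does not need
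to. What it prints at a stage is independent of what it printed before, and the
same argument covers finite and infinite~$S$.

\subsection{The remaining question}

This note gives no new bound on the best constant $\alpha$ in
Corollary~\ref{cor:transfer}. It lies between $1$ and $2$, and to our knowledge
its value is still unknown. Its connection with the game of cats and ants is
discussed in~\cite[Section~5]{SVZ}.

\section{AI disclosure}

The proof and the text of this note were produced by a language model (Claude,
Anthropic).

\begin{thebibliography}{9}

\bibitem{BS} L.~Bienvenu, A.~Shen. Random semicomputable reals revisited.
  arXiv:1110.5028, 2011.

\bibitem{Chaitin75} G.~J.~Chaitin. A theory of program size formally identical to
  information theory. \emph{Journal of the ACM} 22(3):329--340, 1975.

\bibitem{dLMSS56} K.~de Leeuw, E.~F.~Moore, C.~E.~Shannon, N.~Shapiro.
  Computability by probabilistic machines. In \emph{Automata Studies},
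  pages 183--212, Princeton University Press, 1956.

\bibitem{SVZ} A.~Shekhovtsov, N.~Vereshchagin, G.~Zakharov. Enumerating complexity
  revisited. arXiv:2312.04187, revised version. The first version, by Shekhovtsov
  and Zakharov, appeared as ECCC report TR23-201, 2023.

\bibitem{Soare} R.~I.~Soare. \emph{Recursively Enumerable Sets and Degrees.}
  Springer, 1987.

\bibitem{Solovay77} R.~M.~Solovay. On random r.e.\ sets. In \emph{Non-Classical
  Logics, Model Theory and Computability}, pages 283--307, North-Holland, 1977.

\bibitem{Ver07} N.~K.~Vereshchagin. Kolmogorov complexity of enumerating finite
  sets. \emph{Information Processing Letters} 103(1):34--39, 2007.

\end{thebibliography}
\end{document}
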